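\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Div}{Div}

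\begin{document}

\title{Local Picard Group of Stanley-Reisner Rings\\ via Coordinate Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alberelli and Brenner that expresses
\[ \H^j_{\mathrm{Zar}}(\Spec^\bullet \KK[\triangle],\O^*) \]
through the cohomology of the simplicial complex $\triangle$ and of its vertex links, for every field $\KK$ and every $j\geq 0$. We resolve $\O^*$ by the sheaves of units of the punctured coordinate subspaces. The global sections of this resolution are the cochains of the barycentric subdivisions of $\triangle$ and of the links, and this is the theorem. The method also applies to the localization and the completion of $\KK[\triangle]$ at the origin.
\end{abstract}

\section*{Introduction}

The line bundles on a punctured neighbourhood of a singular point form its \emph{local Picard group}. For the origin in the spectrum of a Stanley-Reisner ring $\KK[\triangle]$, one takes the complement $\Spec^\bullet\KK[\triangle]$ of that point and asks how its Picard group, and more generally the cohomology of its sheaf of units, can be read off from $\triangle$. Davide Alberelli in 2016~\cite{Alb} and Alberelli and Holger Brenner in 2018~\cite{AB} gave a complete answer. The purpose of this note is to prove their formula in a simpler way.

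Their proof, the only one we know of, uses the open covering by the sets $D(X_v)$. These sets and their intersections are in general still singular and reducible, and three things have to be shown about them. Each is the product of a torus and the Stanley-Reisner scheme of a link. Its sheaf of units has no higher cohomology, by a Mayer-Vietoris induction on the number of facets. Its units are scalar multiples of monomials. The resulting \v{C}ech complex is then evaluated by a comparison with the spectrum of a pointed monoid.

We avoid all of these steps by working with \emph{closed} subsets, namely the punctured coordinate subspaces. Their sheaves of units are acyclic by unique factorization. Their global units are constant, except on the axes, where the coordinate is a unit too. The constants account for the cohomology of $\triangle$, and the axes account for the links. What has to be proved is that these sheaves form a resolution of $\O^*$. For this we observe that the group of units at a point, although it has no grading by monomials, is still a direct sum indexed by faces. The summands are cut out by the substitutions $X_v\mapsto 0$.

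The method has several precedents. Sergey Yuzvinsky in 1987~\cite{Yuz} studied rings of sections over posets, and Morten Brun, Winfried Bruns and Tim R\"omer in 2007~\cite[Section 5]{BBR} derived Hochster's formula for local cohomology from the diagram of polynomial rings on the faces, which they split by multidegree. Our argument is a multiplicative analogue of theirs. In place of the multidegree we use commuting idempotents, as in the cross-effects of Eilenberg and Mac\,Lane~\cite{EM}; the idempotents come from the familiar retractions of $\KK[\triangle]$, for which see~\cite{EN}. Resolutions by closed strata are classical for normal crossing varieties, see~\cite[Section 3]{Bak} and the references there, and Justin Shih~\cite[Section 3]{Shih} applies the divisor sequence to such strata to study the cohomology of units.

\subsection*{Main results}

In Lemma~\ref{lem:diagrams} we compute the cohomology of three elementary diagrams on the faces of $\triangle$, and in Lemma~\ref{lem:factorial} we recall the case of a factorial ring. Proposition~\ref{prop:resolution} provides the resolution. Taking global sections gives Theorem~\ref{thm:main}, the formula of Alberelli and Brenner
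\[
\H^j(\Spec^\bullet\KK[\triangle],\O^*)\cong\bigoplus_{v\in V}\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)\oplus\H^j(\triangle,\KK^*)\, .
\]
The proof is complete at the end of Section~\ref{sec:SR}. Section~\ref{sec:further} contains consequences of the method. Theorem~\ref{thm:local} extends the formula, for $j\geq1$, to the local ring at the origin and its completion, which are not treated in~\cite{AB}. Proposition~\ref{prop:monomial} identifies the individual summands, and Theorem~\ref{thm:nonreduced} recovers the version of the formula for arbitrary monomial ideals.

All sheaf cohomology is taken in the Zariski topology. The proof of Theorem~\ref{thm:main} relies on the following textbook facts. Flasque sheaves are acyclic, acyclic resolutions compute cohomology, and pushing forward from a closed subset does not change cohomology \cite[III.2.5, III.1.2A, III.2.10]{Har}. Barycentric subdivision does not change ordinary or reduced simplicial cohomology, and a cone has no reduced cohomology~\cite{Mun}.

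\section{Diagrams on a simplicial complex}

In this section we attach a cochain complex to a family of groups indexed by faces, and we evaluate it in the three cases that will occur.

\subsection{Definitions}

Let $\triangle$ be a simplicial complex on a finite set $V$, with every singleton a face, and let $P$ be the set of its nonempty faces. We assume $V\neq\emptyset$, since otherwise both sides of the formula are zero. The link of a vertex is $\lk_\triangle(v)=\{F\setminus\{v\}\mid v\in F\in\triangle\}$. For an isolated vertex it is $\{\emptyset\}$, and as usual $\widetilde{\H}^{-1}(\{\emptyset\},\ZZ)=\ZZ$. The $n$-simplices of the barycentric subdivision of $\triangle$ are the chains $F_0\subsetneq\dots\subsetneq F_n$ in $P$.

\begin{definition}
A \emph{diagram} $D$ consists of abelian groups $D_F$, $F\in P$, and transitive restriction homomorphisms $D_{F'}\to D_F$ for $F\subsetneq F'$. Its cochain complex $\C^\bullet(D)$ has the terms
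\[ \C^n(D)=\bigoplus_{F_0\subsetneq\dots\subsetneq F_n}D_{F_0} \]
and, in additive notation, the differential
\[
(\partial c)(F_0,\dots,F_{n+1})=c(F_1,\dots,F_{n+1})|_{F_0}+\sum_{k=1}^{n+1}(-1)^k c(F_0,\dots,\widehat{F_k},\dots,F_{n+1})\, .
\]
The same definition applies to diagrams of abelian sheaves.
\end{definition}

All sums here are finite, so $\C^\bullet$ commutes with taking stalks and global sections. It also commutes with direct sums of diagrams.

\subsection{Three diagrams}

Let $E$ be an abelian group, $G\in P$ and $v\in V$. We write $\underline{E}$ for the constant diagram. We write $E\langle G\rangle$ for the diagram that is $E$ on the faces containing $G$, with identity maps, and zero on the other faces. Finally, $\ZZ_v$ is the diagram that is $\ZZ$ on $\{v\}$ and zero on the other faces.

\begin{lemma}\label{lem:diagrams}
The following hold.
\begin{enumerate}
\item[(a)] $\H^j(\C^\bullet(\underline{E}))\cong\H^j(\triangle,E)$ for all $j\geq0$.
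\item[(b)] The augmented complex $0\to E\to\C^0(E\langle G\rangle)\to\C^1(E\langle G\rangle)\to\cdots$ is exact.
\item[(c)] $\H^j(\C^\bullet(\ZZ_v))\cong\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have the cochain complex of the barycentric subdivision of $\triangle$. In (b) we have the augmented cochain complex of the subcomplex of chains with $G\subseteq F_0$, which is a cone with apex $G$. In (c) only the chains $\{v\}\subsetneq F_1\subsetneq\dots\subsetneq F_n$ contribute. They correspond to the $(n-1)$-simplices $F_1\setminus\{v\}\subsetneq\dots\subsetneq F_n\setminus\{v\}$ of the subdivided link, including the empty simplex for $n=0$. The first term of $\partial$ vanishes, and the others give the simplicial coboundary with the opposite sign.
\end{proof}

\section{Units of Stanley-Reisner rings}\label{sec:SR}

In this section we resolve the sheaf of units and prove the main theorem.

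\subsection{The coordinate subspaces}

Let $\KK$ be any field. We put
\[
R=\KK[\triangle]=\KK[X_v\mid v\in V]\Big/\Big(\prod_{v\in H}X_v\;\Big|\;H\subseteq V,\ H\notin\triangle\Big)\, ,
\]
$\m=(X_v\mid v\in V)$ and $U=\Spec^\bullet R=\Spec R\setminus\{\m\}$. For $F\in P$ let $I_F=(X_v\mid v\notin F)$. Then $R/I_F=\KK[X_v\mid v\in F]$, so $I_F$ defines a punctured affine space $U_F$, closed in $U$. The monomials whose support is a face form a basis of $R$. Hence
\begin{equation}\label{eq:injective}
R\longrightarrow\prod_{F\in P}R/I_F\quad\text{is injective.}
\end{equation}
We denote by $\O_F^*$ the sheaf of units of $U_F$, pushed forward to $U$. With restriction of functions, these sheaves form a diagram $\O^*_\bullet$.

\begin{lemma}\label{lem:factorial}
Let $B$ be a noetherian factorial domain and let $W\subseteq\Spec B$ be open and nonempty. Then $\H^j(W,\O^*)=0$ for $j\geq1$, and $\H^0(W,\O^*)$ is generated by $B^*$ and the prime elements $f$ with $(f)\notin W$.
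\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $B$. For a nonempty open $W'\subseteq W$, let $\Div(W')$ be the free abelian group on the height one primes $(f)\in W'$. A prime element $f$ with $(f)\notin W'$ has no zero on $W'$, so unique factorization gives an exact sequence
\[ 1\longrightarrow\O^*(W')\longrightarrow Q^*\longrightarrow\Div(W')\longrightarrow0\, . \]
The sheaves $W'\mapsto Q^*$ and $W'\mapsto\Div(W')$ are flasque. We therefore have a flasque resolution of $\O^*$, and the case $W'=W$ gives both claims.
\end{proof}

The origin has height one in $\Spec R/I_F$ exactly when $F$ is a vertex. Thus every $\O_F^*$ is acyclic, and
\begin{equation}\label{eq:sections}
\H^0(U,\O_F^*)=
\begin{cases}
\KK^*\times X_v^{\ZZ}&\text{if }F=\{v\},\\
\KK^*&\text{if }|F|\geq2.
\end{cases}
\end{equation}

\subsection{The resolution of the sheaf of units}

\begin{proposition}\label{prop:resolution}
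Restricting units to the subspaces $U_F$ gives an exact sequence of sheaves
\[ 1\longrightarrow\O_U^*\longrightarrow\C^0(\O^*_\bullet)\longrightarrow\C^1(\O^*_\bullet)\longrightarrow\cdots\, . \]
\end{proposition}

\begin{proof}
Fix $\p\in U$, and put $A=R_\p$ and $S=\{v\mid X_v\notin\p\}\neq\emptyset$. We have $\p\in U_F$ if and only if $S\subseteq F$. So the stalk of $\O_F^*$ at $\p$ is $(A/I_FA)^*$ if $S\subseteq F$, and is trivial otherwise.

For $v\notin S$, let $e_v$ be the $\KK$-algebra endomorphism of $R$ that sends $X_v$ to $0$ and fixes the other variables. It is well defined because the relations of $R$ are monomials. Since $e_v(f)-f\in(X_v)\subseteq\p$, it preserves $R\setminus\p$ and extends to $A$. These endomorphisms of $A$ are idempotent and commute. For a face $F\supseteq S$, the composite $e_F=\prod_{v\notin F}e_v$ kills $I_FA$ and is the identity modulo $I_FA$. It therefore identifies $A/I_FA$ with the subring $e_F(A)$. In this way the stalk of $\O_F^*$ becomes $e_F(A^*)$, and restriction to $U_F$ becomes $e_F$.

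Now regard the $e_v$ as endomorphisms of the abelian group $A^*$. Each splits $A^*$ into its kernel and its fixed subgroup. As they commute, they split it simultaneously:
\begin{equation}\label{eq:splitting}
A^*=\bigoplus_{S\subseteq G\subseteq V}E_G\, ,\qquad
E_G=\left\{u\in A^*\;\middle|\;
\begin{aligned}
e_v(u)&=1&&\text{for }v\in G\setminus S,\\
e_v(u)&=u&&\text{for }v\in V\setminus G
\end{aligned}\right\} .
\end{equation}
On $E_G$, the map $e_F$ is the identity if $G\subseteq F$ and is trivial otherwise. In particular, if $G$ is not a face, then every $u\in E_G$ restricts to $1$ on all $U_F$ through $\p$, and so $u=1$ by \eqref{eq:injective}, localized at $\p$.

Hence $A^*=\bigoplus_G E_G$ and the diagram of stalks is $\bigoplus_G E_G\langle G\rangle$, where in both sums $G$ runs through the faces containing $S$. The stalk of our sequence is thus a direct sum of the exact complexes of Lemma~\ref{lem:diagrams}(b).
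\end{proof}

\begin{example}
Let $R=\KK[X,Y,Z]/(XYZ)$ and let $\p$ lie on the punctured $Z$-axis. Three faces contain $S$, and the decomposition \eqref{eq:splitting} of a unit $u$ at $\p$ reads
\[
u(X,Y,Z)=u(0,0,Z)\cdot\frac{u(X,0,Z)}{u(0,0,Z)}\cdot\frac{u(0,Y,Z)}{u(0,0,Z)}\, .
\]
\end{example}

\subsection{Cohomology}

\begin{theorem}[Alberelli--Brenner {\cite[Section 4.4]{AB}}]\label{thm:main}
For every field $\KK$, every simplicial complex $\triangle$ with finite vertex set $V$ and every $j\geq0$,
\begin{equation}\label{eq:main}
\H^j(\Spec^\bullet\KK[\triangle],\O^*)\cong\bigoplus_{v\in V}\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)\oplus\H^j(\triangle,\KK^*)\, .
\end{equation}
\end{theorem}

\begin{proof}
The resolution in Proposition~\ref{prop:resolution} is acyclic by Lemma~\ref{lem:factorial}. So the left hand side is $\H^j(\C^\bullet(D))$ for the diagram $D_F=\H^0(U,\O_F^*)$. Constants restrict to constants, and a vertex contains no smaller member of $P$. Therefore \eqref{eq:sections} is a decomposition of diagrams
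\[ D=\bigoplus_{v\in V}\ZZ_v\oplus\underline{\KK^*}\, , \]
and parts (c) and (a) of Lemma~\ref{lem:diagrams} give the right hand side.
\end{proof}

\begin{remark}
If we keep the origin and admit the empty face to $P$, the same argument applies to the whole of $\Spec R$. The diagram of global units is then $\KK^*\langle\emptyset\rangle$, and the cone argument gives $\H^j(\Spec\KK[\triangle],\O^*)=0$ for $j\geq1$. This vanishing is proved by induction in \cite[Section 4.2]{AB}.
\end{remark}

\section{Further consequences}\label{sec:further}

In this section we apply the resolution to some related rings and sheaves.

\subsection{The local and the complete case}

\begin{theorem}\label{thm:local}
Let $R'$ be $\KK[\triangle]_\m$ or its completion. For $j\geq1$, the group $\H^j(\Spec^\bullet R',\O^*)$ is isomorphic to the right hand side of \eqref{eq:main}. For $j=0$ there is one additional summand, $1+\m R'$.
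\end{theorem}

\begin{proof}
The rings $R'_F=R'/I_FR'$ are regular local, hence factorial, so Lemma~\ref{lem:factorial} applies to them. The injectivity \eqref{eq:injective} holds for $R'$ by flatness. Each substitution $e_v$ extends to $R'$, with $e_v(f)-f\in X_vR'$. These are the only properties of the ring used in Proposition~\ref{prop:resolution}, so we again have an acyclic resolution.

Since $(R'_F)^*=\KK^*\times(1+\m R'_F)$, the diagram of global units is now $D\oplus D'$, with $D$ as before and $D'_F=1+\m R'_F$. Decompose the group $1+\m R'$ as in \eqref{eq:splitting}, with $S=\emptyset$. Again $E_G$ is trivial for a nonface $G$. The group $E_\emptyset$ is trivial too, because an element fixed by all $e_v$ is constant. Hence $D'=\bigoplus_{G\in P}E_G\langle G\rangle$. By Lemma~\ref{lem:diagrams}(b), its only cohomology is $\bigoplus_GE_G=1+\m R'$ in degree zero.
\end{proof}

\subsection{Monomial units}

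We return to $U=\Spec^\bullet\KK[\triangle]$. Imitating the vertex sheaves of \cite[Section 2.2]{AB}, let $\Z_v$ be the extension by zero to $U$ of the constant sheaf $\ZZ$ on $D(X_v)$. Sending its generator to $X_v$, and including the constant sheaf $\KK^*$, we obtain a map
\[ \mu\colon\M=\bigoplus_{v\in V}\Z_v\oplus\KK^*\longrightarrow\O_U^*\, . \]

\begin{proposition}\label{prop:monomial}
The map $\mu$ is an isomorphism on all cohomology groups. It carries $\H^j(U,\Z_v)$ and $\H^j(U,\KK^*)$ onto the corresponding summands of \eqref{eq:main}.
\end{proposition}

\begin{proof}
The sheaves $\M|_{U_F}$, pushed forward to $U$, form a diagram $\M_\bullet$. Its stalk at $\p$ is $\M_\p\langle S\rangle$, where $S$ is the face $\{v\mid X_v\notin\p\}$. So $\C^\bullet(\M_\bullet)$ resolves $\M$ by Lemma~\ref{lem:diagrams}(b), and $\mu$ extends to a map of resolutions $\C^\bullet(\M_\bullet)\to\C^\bullet(\O^*_\bullet)$.

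Constant sheaves on the irreducible space $U_F$ are flasque. The sheaf $\Z_v|_{U_F}$ is zero if $v\notin F$, and is the constant sheaf $\ZZ$ if $F=\{v\}$. In the remaining case it is the kernel of the surjection $\ZZ_{U_F}\to\ZZ_{U_{F\setminus\{v\}}}$. This is a map of flasque sheaves that is bijective on global sections, so its kernel has no cohomology in any degree. Thus $\C^\bullet(\M_\bullet)$ is an acyclic resolution, and by \eqref{eq:sections} the map $\mu$ identifies the global sections of $\M_\bullet$ with $D$, summand by summand.
\end{proof}

\begin{remark}
Let $M_\triangle$ be the pointed monoid of monomials of $\KK[\triangle]$. Its punctured spectrum is the finite space $P$, in which the closure of $F$ consists of the nonempty subsets of $F$. The units at $F$ are the Laurent monomials in the $X_v$ with $v\in F$. So $\O^*_{M_\triangle}$ is the sum over $v$ of the extensions by zero of $\ZZ$ from the open sets $\{F\mid v\in F\}$. The preceding computation for $\Z_v$ applies with the closure of $F$ in place of $U_F$, and leads to the same complex $\C^\bullet(\ZZ_v)$. Hence the sum over the links in \eqref{eq:main} is $\H^j(\Spec^\bullet M_\triangle,\O^*_{M_\triangle})$, as in \cite[Section 2.3]{AB}.
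\end{remark}

\subsection{Arbitrary monomial ideals}

Let $Y$ be the punctured spectrum of a polynomial ring over $\KK$ in finitely many variables, modulo a proper monomial ideal. Its reduction is $U=\Spec^\bullet\KK[\triangle]$ for a complex $\triangle$ whose vertex set $V$ indexes the variables that are not nilpotent. Let $\N\subseteq\O_Y$ be the nilradical.

\begin{theorem}[Alberelli--Brenner {\cite[Section 4.5]{AB}}]\label{thm:nonreduced}
For every $j\geq0$,
\[
\H^j(Y,\O_Y^*)\cong\bigoplus_{v\in V}\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)\oplus\H^j(\triangle,\KK^*)\oplus\check{\H}^j(\{D(X_v)\},1+\N)\, .
\]
\end{theorem}

\begin{proof}
Consider the exact sequence $1\to1+\N\to\O_Y^*\to\O_U^*\to1$. The map $\mu$ factors through $\O_Y^*$, so by Proposition~\ref{prop:monomial} the maps $\H^j(Y,\O_Y^*)\to\H^j(U,\O_U^*)$ are split surjective for all $j$. The long exact sequence gives
\[ \H^j(Y,\O_Y^*)\cong\H^j(U,\O_U^*)\oplus\H^j(Y,1+\N)\, , \]
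and the first summand is given by Theorem~\ref{thm:main}. The sheaf $1+\N$ has the finite filtration by the $1+\N^k$, whose quotients $\N^k/\N^{k+1}$ are coherent. It is therefore acyclic on affine open sets \cite[III.3.5]{Har}, in particular on all intersections of the $D(X_v)$. So this covering computes its cohomology \cite[Exercise III.4.11]{Har}.
\end{proof}

\end{document}
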